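\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EQ}{\mathbf{E}_{\mathbf{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\title{\textsc{On the growth of three state contact processes on the integers with arbitrary range of interaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} The contact process on the integers with a symmetric summable kernel and rate $\mu$, modified so that first infections have rate $\lambda$, is considered. For nearest neighbours interaction, supercritical $\mu$ and $\lambda\leq\mu$, Tzioufas proved strong laws, a central limit theorem and complete convergence. We allow every $\lambda>0$, so that the process need not be monotone, and every kernel that has a supercritical truncation. The rightmost infected site has a limiting speed, which is finite if and only if the kernel has a finite second moment. In that case the central limit theorem holds if and only if the third moment is finite. The strong law for the number of infected sites and complete convergence need no moment assumption. For nearest neighbours interaction we prove the strong laws and complete convergence for all parameters, including critical $\mu$.

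\section{Introduction and main results}

A \textit{kernel} is a summable function $p:\Z\to[0,\infty)$ with $p(0)=0$ and $p(-x)=p(x)$, whose support generates $\Z$. The three state contact process with kernel $p$ and parameters $(\lambda,\mu)$ is the Markov process $\zeta_t$ on $\{-1,0,1\}^{\Z}$ in which the state of site $x$ makes the transitions
\[
\begin{array}{rl}
-1\to1 & \mbox{at rate } \lambda\sum_y p(x-y)\,1(\zeta_t(y)=1),\\
0\to1 & \mbox{at rate } \mu\sum_y p(x-y)\,1(\zeta_t(y)=1),\\
1\to0 & \mbox{at rate } 1.
\end{array}
\]
Sites in state $1$ are infected, and sites in state $0$ have recovered. Sites in state $-1$ have never been infected and will be called \textit{fresh}. Thus $\lambda>\mu$ means that a first infection confers partial immunity, and $\lambda=\mu$ gives the contact process. Nearest neighbours interaction is the case $p(x)=1(|x|=1)$.

We write $\zeta^\eta_t$ for the process started from $\eta$, and $\zeta^O_t$ for the process started with the origin infected and all other sites fresh. Let $I_t$ be the set of infected sites of $\zeta^O_t$ and let $r_t=\sup I_t$. The event that $I_t\neq\emptyset$ for all $t$ is called \textit{survival}, and $\beta$ denotes its probability. For the contact process with kernel $p$, let $\mu_c=\mu_c(p)$ be the critical value, $\bar\nu_\mu$ the upper invariant measure at rate $\mu$, and $\theta$ its density.

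The main theorem of Tzioufas \cite[Theorem 2.1]{T} concerns nearest neighbours interaction with $\mu>\mu_c$ and $0<\lambda\leq\mu$. It gives a strong law and a central limit theorem for $r_t$, a strong law for $|I_t|$, and complete convergence. Its proof uses monotonicity, which is lost when $\lambda>\mu$. It also uses that infection paths cannot cross without meeting, which is lost for every other range of interaction.

Each restriction has been relaxed separately in related settings. The central limit theorem for the contact process, due to Galves and Presutti \cite{GP} and reproved by Kuczek \cite{K}, was extended to finite range by Mountford and Sweet \cite{MS}. Foss and Zachary \cite{FZ} obtained regeneration of the right endpoint for a discrete time, nearest neighbours analogue with immunization. Limit theorems for the edges of other non-monotone nearest neighbours models are proved in \cite{AD,H,MSTV}. For unbounded range, the closest results that we know concern the process without recoveries. Mollison \cite{Mo} showed that its speed is finite exactly when the kernel has finite variance. For $p(x)=|x|^{-s}$, Chatterjee and Dey \cite{CD} found Gaussian fluctuations when $s>4$ and stable ones when $3<s<4$.

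We remove both restrictions at once and find the exact conditions on the kernel. Put
\[
m_k=\sum_{j\geq1}j^kp(j),\qquad p_M(x)=p(x)1(|x|\leq M),\qquad \mu_*=\lim_{M\to\infty}\mu_c(p_M)<\infty .
\]
Clearly $\mu_*=\mu_c$ if $p$ has finite range. By Bethuelsen and Namugera \cite[Theorem 1.4]{BN}, this is also so if $p(x)\asymp|x|^{-s}$ for some $s>1$, or if $p(x)=O(|x|^{-s})$ for some $s>3$.

\begin{thm}\label{main}
Let $p$ be any kernel, $\lambda>0$ and $\mu>\mu_*$. Then $\beta>0$, and there is a constant $\alpha\in(0,\infty]$, finite if and only if $m_2<\infty$, such that the following hold.

(i) $r_t/t\to\alpha$ almost surely on survival.

(ii) If $m_3<\infty$, there is $\sigma\in(0,\infty)$ such that, conditional on survival, the processes $\big((r_{nt}-\alpha nt)/\sqrt n\big)_{t\geq0}$ converge weakly to Brownian motion with variance $\sigma^2$. If $m_2<\infty$ and $m_3=\infty$ then, conditional on survival, the family $(r_t-\alpha t)/\sqrt t$, $t\geq1$, is not tight.

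(iii) $|I_t|/t\to2\alpha\theta$ almost surely on survival.

(iv) $I_t$ converges weakly to $(1-\beta)\delta_\emptyset+\beta\bar\nu_\mu$.
\end{thm}

The two moment criteria appear to be new even for the contact process. In the setting of \cite{T}, three of the four conclusions require no condition on the parameters.

\begin{thm}\label{crit}
Consider nearest neighbours interaction and any $\lambda,\mu>0$ for which $\beta>0$. Then (i), (iii) and (iv) of Theorem \ref{main} hold with a constant $\alpha\in[0,\infty)$.
\end{thm}

The additional case here is $\mu=\mu_c<\lambda$, where the simulations in \cite{JH} indicate survival, at least for large $\lambda$. In this case we do not decide whether $\alpha=0$, and we do not identify the fluctuations. Nor do we address whether $\mu_*=\mu_c$ for all kernels.

The proof of Theorem \ref{main} uses break points, following \cite{K,MS,T,FZ}. Ours are the records of $r_t$ after which its trajectory is the same for \emph{every} configuration that could be placed behind it. They exist because a smaller, monotone process removes all fresh sites from a space-time cone. Inside the cone the dynamics are those of the contact process, and duality erases the initial configuration. Exponential bounds on the gaps between break points are not available for general kernels. We instead use the fact that all records are break points with the same probability. The wait for the first break point then has the stationary delay distribution, so that a first moment bound for it gives a second moment bound for the gaps.

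Section \ref{Sgr} sets up the graphical construction. Section \ref{Sexp} gives estimates for the monotone process, and Section \ref{Scoup} the coupling in a cone. Break points are studied in Section \ref{Sbp}, and the two theorems are proved in Sections \ref{Smain} and \ref{Scrit}. The letters $C,\gamma$ denote positive finite constants that may change from line to line.

\section{Preliminaries: The graphical construction}\label{Sgr}

At each site place recovery marks at rate $1$, and from each $x$ to each $y$ place arrows at rate $(\lambda\vee\mu)p(y-x)$, using independent Poisson processes. Declare each arrow \textit{double}, independently, with probability $(\lambda\wedge\mu)/(\lambda\vee\mu)$. A double arrow is both a $\lambda$-arrow and a $\mu$-arrow. The other arrows are $\lambda$-arrows if $\lambda>\mu$ and $\mu$-arrows if $\lambda<\mu$. An arrow from an infected site infects a fresh site if it is a $\lambda$-arrow, and a site in state $0$ if it is a $\mu$-arrow. A recovery mark turns $1$ into $0$. Arrows and recovery marks are together called marks, and $(\F_t)$ is their filtration. The construction \textit{seen from} $(y,s)$ consists of the marks after time $s$, translated by $(-y,-s)$.

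A \textit{chain} is a sequence of arrows at increasing times, each starting at the site where the previous one ends. By comparison with a Yule process, only finitely many sites are joined to $x$ by chains during $[s,t]$. The state of $x$ at time $t$ is determined by the marks and by the states at time $s$ of $x$ and of these sites. This defines all the processes $\zeta^\eta_t$ simultaneously.

A \textit{$\mu$-path} moves forward in time and along $\mu$-arrows, and avoids recovery marks. The sites reached at time $t$ by $\mu$-paths from $A\times\{0\}$ form the contact process $\xi^A_t$. The \textit{dual} from $(x,t)$, at dual time $u$, is the set of $y$ such that a $\mu$-path leads from $(y,t-u)$ to $(x,t)$. Reversing time and arrows preserves the law of the construction, so the dual is a contact process, with survival probability $\theta$. Suppose that an interval $J$ has no fresh site at time $s$. Then $\mu$-paths inside $J$ after time $s$ transmit the infection. Moreover, $x\in J$ is in state $0$ at time $t>s$ if its dual dies by dual time $t-s$ without leaving $J$.

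A \textit{reduced process} follows the rules above with two changes: fresh sites are infected through double arrows only, and a prescribed set of arrows may be ignored. The next lemma is the pathwise form of \cite[Theorem 5.3]{T}. Configurations are ordered coordinatewise.

\begin{lem}\label{comp}
Let $\chi_t$ be a reduced process. Let $\zeta_t$ be the three state process, or a reduced process that uses all the arrows used by $\chi_t$. If $\chi_s\leq\zeta_s$, then $\chi_t\leq\zeta_t$ for all $t\geq s$.
\end{lem}

\begin{proof}
Recoveries, and infections in $\zeta$ alone, preserve the order. Suppose that an arrow infects $y$ in $\chi$; its source is then infected in $\zeta$. If $\chi(y)=-1$, the arrow is double. If $\chi(y)=0$, it is a $\mu$-arrow and $\zeta(y)\geq0$. In both cases $y$ is infected in $\zeta$ afterwards.
\end{proof}

We bound the speed from above as in Mollison \cite{Mo}. Let $\bar p(k)=\sum_{j\geq k}p(j)$ and suppose $m_2<\infty$. Let $x_t$ be a nondecreasing adapted integer valued process with $x_0=0$, which can jump to $y$ only at the time of an arrow from $(-\infty,x_{t-}]$ to $y$. Let $Z_t$ be the sum of $y-x_{s-}$ over all arrows at times $s\leq t$ from $(-\infty,x_{s-}]$ to a site $y>x_{s-}$. The rates of these arrows do not depend on $x_{s-}$. Hence $Z_t$ is a compound Poisson process, with jumps of size $k$ at rate $(\lambda\vee\mu)\bar p(k)$. Every jump of $x_t$ is a jump of $Z_t$ of the same size, and
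\begin{equation}\label{Zmom}
\E Z_1<\infty,\qquad\qquad \E Z_1^2<\infty\ \mbox{ if } m_3<\infty .
\end{equation}
Taking for $x_t$ the rightmost site reached by chains from $(-\infty,0]$ gives
\begin{equation}\label{chain}
\pr\big(\mbox{a chain leads from $(-\infty,0]$ to $[n,\infty)$ during $[0,t]$}\big)\leq\pr(Z_t\geq n).
\end{equation}

\section{Exponential estimates}\label{Sexp}

We assume $\mu>\mu_*$ until the end of Section \ref{Smain}. This section requires no moment condition. Fix $M$ such that $p_M$ is a kernel and $\mu>\mu_c(p_M)$. Note that every sufficiently long interval is connected by the edges $\{x,y\}$ inside it with $p_M(x-y)>0$.

In oriented site percolation, $(j\pm1,k+1)$ are reached whenever $(j,k)$ is reached and open. We quote two known results. The first is the block construction of Bezuidenhout and Grimmett \cite{BG}, in the form of \cite[Part I, Proposition 2.22 and Theorem 2.23]{L99}, carried out on the columns $0,\dots,m$ only. For its extension from nearest neighbours to finite range see \cite{BGr,MS,V}.

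\begin{thm}\label{BG}
Let $p$ have finite range and $\mu>\mu_c(p)$. For every $\epsilon>0$ there are integers $n<A$ and a number $B>0$ with the following property. For $m\geq1$ and $0\leq i\leq m$, the graphical construction can be coupled with independent oriented site percolation of density $1-\epsilon$ on $\{(j,k):0\leq j\leq m,\ j+k-i\mbox{ even}\}$ as follows. If $(j,k)$ is reached from $(i,0)$, there is $(y,t)$ with $|y-2Aj|\leq A$ and $0\leq t-5Bk\leq B$ such that all of $[y-n,y+n]\times\{t\}$ is reached from $[2Ai-n,2Ai+n]\times\{0\}$ by $\mu$-paths inside $[-5A,2Am+5A]$.
\end{thm}

For the second result, consider oriented site percolation on $\{(j,k):j+k\mbox{ even}\}$. Suppose that, given the lower levels, each site of level $k$ is open with probability at least $1-\epsilon_0$, and sets of sites of that level at distance greater than $2$ are independent. Let $W_k$ be the set reached at level $k$ from $(0,0)$. For suitable absolute constants $\epsilon_0,C,\gamma$,
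\begin{equation}\label{perc}
\pr\big(W_{k-1}\neq\emptyset,\ |W_k|<0.9(k+1)\big)\leq Ce^{-\gamma k}.
\end{equation}
Indeed, if $W_{k-1}\neq\emptyset$, then $W_k$ consists of the sites reached from level $0$ that lie between the left edge of the process from $[0,\infty)$ and the right edge of the process from $(-\infty,0]$. The number of these sites is increasing in the set of open sites. So \eqref{perc} follows from domination of independent percolation \cite[Theorem B26]{L99} and the large deviation bounds for the edges \cite[Section 11]{D84} and the density \cite{DS2}. See also \cite[Section 4.3]{T}.

\begin{lem}\label{p2p}
There are $\delta>0$ and $C_0$ such that the following holds for every interval $J$ with $|J|\geq C_0$. If $x,y\in J$ and $C_0|J|\leq t\leq e^{|J|/C_0}$, then with probability at least $\delta$ a $\mu$-path inside $J$ leads from $(x,0)$ to $(y,t)$.
\end{lem}

\begin{proof}
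We first show that for small $\epsilon$, in the strip of Theorem \ref{BG}, any site $(j,k)$ with $2m\leq k\leq e^m$ is reached from $(i,0)$ with probability at least $1/2$. Tile $[0,m]\times\R$ by diamonds centred at the sites. If $(j,k)$ is not reached, it is separated from $(i,0)$ by a simple contour in the boundary of the reached tiles, which is closed or has both ends on the walls. Orient the contour with the reached tiles on its left, and let $h$ be its number of steps. Each leftward step is an upper side of the tile of a closed site. At least $h/2$ steps are leftward unless the contour runs from the left wall to the right one. In that case it passes below $(i,0)$ and above $(j,k)$, so $h\geq2m$ and $(h-m)/2\geq h/4$ steps are leftward. The contour therefore forces at least $h/8$ sites to be closed. It meets the segment from $(i,0)$ to $(j,k)$, and if $h<m$ it lies within distance $h$ of one of these two sites. The probability of such a contour is thus at most
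\[
C\sum_{h\geq1}h^23^h\epsilon^{h/8}+Ce^m\sum_{h\geq m}h3^h\epsilon^{h/8},
\]
which is below $1/2$ for small $\epsilon$, uniformly in $m$.

Now apply Theorem \ref{BG} to $p_M$, using the widest strip that fits in $J$. With probability bounded below, $x$ infects within $J$ by time $1$ the interval of radius $n$ around the nearest column. Then, with probability at least $1/2$, a site at bounded distance from $y$ is infected at some time in $[t-C,t-1]$. From the first such time, $(y,t)$ is reached inside $J$ with probability bounded below.
\end{proof}

The next lemma adapts the block event of Durrett and Schinazi \cite{DS}. For a large integer $\ell$ put
\[
L=\ell^4,\qquad T=L^3,\qquad B_i=[iL,(i+1)L),\qquad \Lambda_i=B_{i-1}\cup B_i\cup B_{i+1}.
\]
A configuration \textit{occupies} $B_i$ if $B_i$ contains no fresh site and at least $\sqrt L$ infected sites.

\begin{lem}\label{block}
Let $\epsilon>0$ and let $\ell$ be large enough. From any configuration that occupies $B_0$, the reduced process that uses only the arrows inside $\Lambda_0$ occupies both $B_{-1}$ and $B_1$ at time $T$ with probability at least $1-\epsilon$.
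\end{lem}

\begin{proof}
Divide the blocks into cells of length $\ell$. Suppose that at a stopping time a block has no fresh site and $n$ infected sites. These meet at least $n/\ell$ cells. By Lemma \ref{p2p}, each such cell independently sustains the infection inside itself until time $T$ with probability at least $\delta$. In particular, $B_0$ contains an infected site throughout $[0,T]$ with probability at least $1-(1-\delta)^\ell$.

Divide $[0,T]$ into periods of length $3C_0L+1$; there are of order $L^2$ of them. At the start of a period, suppose that $B_0$ contains an infected site. Let $J$ be the largest interval without fresh sites such that $B_0\subseteq J\subseteq\Lambda_0$. If $J\neq\Lambda_0$, choose $z\in\Lambda_0\setminus J$ adjacent to $J$, and $y\in J$ with $p_M(z-y)>0$. By Lemma \ref{p2p}, followed by a double arrow from $y$ to $z$, the interval $J$ grows during the period with probability bounded below independently of $L$. If $J=\Lambda_0$, the expected number of infected sites in $B_1$ at the end of the period is at least $\delta L$. This number is therefore at least $\delta L/2$ with probability at least $\delta/2$, and the same holds for $B_{-1}$.

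Only $2L+2$ successful periods are needed. So, with probability tending to one as $\ell\to\infty$, each of $B_{\pm1}$ has no fresh site and at least $\delta L/2$ infected sites at some stopping time before $T$. By the first paragraph, its number of infected sites at time $T$ then dominates a binomial variable with at least $\delta\ell^3/2$ trials and success probability $\delta$. This exceeds $\sqrt L=\ell^2$ with probability tending to one.
\end{proof}

\begin{definition}\label{spread}
Let $\chi_t$ be the reduced process started with the origin infected and all other sites fresh, which during $(kT,(k+1)T]$ uses only the arrows of length less than $3L$ inside $[-(k+1)L,(k+2)L)$. Put $W_0=\{0\}$ if $\chi_T$ occupies $B_0$, and $W_0=\emptyset$ otherwise. For $i\in W_k$, call $(i,k)$ open if the reduced process started from $\chi_{(k+1)T}$, using only the arrows inside $\Lambda_i$, occupies $B_{i-1}$ and $B_{i+1}$ at time $(k+2)T$. Let $W_{k+1}=\{i\pm1:i\in W_k,\ (i,k)\mbox{ open}\}$, and let
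\[
\phi=\inf\{(k+1)T:|W_k|<0.9(k+1)\}.
\]
We call $(y,s)$ a \textit{spreading point} if $\phi=\infty$ in the construction seen from $(y,s)$.
\end{definition}

By Lemma \ref{comp}, $\chi_{(k+1)T}$ occupies $B_i$ for all $i\in W_k$, and $\chi_t\leq\zeta_t^\eta$ whenever $\eta(0)=1$. The infected sites of $\chi_t$ also belong to $\xi^{\{0\}}_t$. Put $v=L/T$. Up to time $t$, the definition involves only the marks in $[-vt-2L,vt+2L]$.

\begin{prop}\label{grow}
For large $\ell$, fixed from now on, $b:=\pr(\phi=\infty)>0$ and $\pr(t<\phi<\infty)\leq Ce^{-\gamma t}$. There are positive constants $a,t_0,C_1$ such that on $\{\phi=\infty\}$:

(a) $\chi_t$ has no fresh site in $[-3vt/4,3vt/4]$ for $t\geq t_0$;

(b) $\chi_t$ has at least $at$ infected sites in $[at,\infty)$ for $t\geq t_0$, and at least one in $[at-C_1,\infty)$ for all $t\geq0$.
\end{prop}

\begin{proof}
Declare $(i,k)$ open when $i\notin W_k$. By Lemma \ref{block}, \eqref{perc} applies and gives the tail bound. Choose $k_0$ so that the bounds \eqref{perc} for $k>k_0$ sum to less than $1/4$. Then choose $\epsilon\leq\epsilon_0$ so that all $(i,k)$ with $|i|\leq k\leq k_0$ are open with probability at least $3/4$, given $W_0$. This yields $b\geq\pr(W_0\neq\emptyset)/2>0$.

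On $\{\phi=\infty\}$, the set $W_k$ misses at most $0.1(k+1)$ of the sites $-k,-k+2,\dots,k$. Its extreme points are thus at distance at least $0.8k-1$ on either side of $0$. Every block between them has been occupied by time $(k+1)T$, which gives (a). Also, $W_{k+1}$ has at least $0.1k-1$ points to the right of $0.6k$. Each has an open parent $i\in W_k$, and $\Lambda_i$ contains an infected site throughout $[(k+1)T,(k+2)T]$. This gives (b) for large $t$. For bounded $t$, the infected set of $\chi_t$ is nonempty and lies in a bounded interval.
\end{proof}

We record two consequences. The first is the usual \textit{restart argument}. Starting at time $0$, test whether the rightmost infected site of $\zeta^O$ is a spreading point. When a test fails, begin a new one at once, using the origin if no site is infected. Let $(Y,S)$ be the point at which the successful test begins. Given $(Y,S)$, the construction seen from it has law $\pr(\,\cdot\mid\phi=\infty)$. The time $S$ is a geometric sum of i.i.d.\ exponentially bounded variables. If the process is alive at time $S$, then $Y=r_S$ and the process survives. So its extinction time $\rho$ satisfies
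\begin{equation}\label{restart}
\pr(t<\rho<\infty)\leq\pr(S>t)\leq Ce^{-\gamma t}.
\end{equation}
The same argument applies to $\xi^{\{0\}}_t$, and hence to the dual.

Secondly, let $\bar\eta$ be the configuration with $(-\infty,0]$ infected and all other sites fresh. Let $y_*$ be the largest $y\leq0$ such that $(y,0)$ is a spreading point. Tests from $n$ sites spaced $Cn$ apart are independent up to time $n$, so $\pr(y_*<-Cn^2)\leq(1-b)^n+Cne^{-\gamma n}$. Write $r^\eta_t$ for the rightmost infected site of $\zeta^\eta_t$, and put $V=C_1-y_*$. Then
\begin{equation}\label{V}
r_t^{\bar\eta}\geq at-V\ \mbox{ for all }t\geq0,\qquad \E V^2<\infty .
\end{equation}

\section{Coupling results}\label{Scoup}

We say that $x$ is \textit{settled} at time $t$ if $\zeta^\eta_t(x)$ has the same value for all $\eta$ with $\eta(0)=1$. The first lemma requires no moment condition.

\begin{lem}\label{settle}
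Let $t$ be large, $0\leq w\leq t/20$ and $x\in\Z$. The probability that $\phi=\infty$, that the dual from $(x,t)$ stays in $[-vt/4,vt/4]$ up to dual time $w$, and that $x$ is not settled at time $t$, is at most $Ce^{-\gamma w}$.
\end{lem}

\begin{proof}
Choose integers $k,n$ such that $s=(k+1)T\in(3t/4-T,3t/4]$ and $s'=t-nT\in[s+T,s+2T)$. Let $J=[-vt/2-4L,vt/2+4L]$. On $\{\phi=\infty\}$, by Proposition \ref{grow}(a), no $\zeta^\eta_s$ with $\eta(0)=1$ has a fresh site in $J$. So $x$ is settled if its dual dies inside $J$ by dual time $w$. It is also settled if a $\mu$-path inside $J$ leads to $(x,t)$ from an infected site of $\chi_s$.

Suppose that the dual stays in $[-vt/4,vt/4]$ up to dual time $w$ and is then alive. Apply the restart argument to it. By \eqref{restart}, outside an event of probability $Ce^{-\gamma w}$, some test begun by dual time $w$ has not failed by dual time $nT$. This test has run for a time between $t/5-2T$ and $t/4$. It provides at least $0.18t/T-2$ intervals of length $L$, with left endpoints at least $2L$ apart, each containing a site $y$ such that a $\mu$-path inside $J$ leads from $(y,s')$ to $(x,t)$. The existence of such a test, and the intervals, are determined by the marks in $[s',t]$.

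To each of these intervals assign the index $i\equiv k\pmod2$ for which its left endpoint lies in $B_i\cup B_{i+1}$. The indices are distinct and satisfy $|i|\leq k$, and the interval is contained in $\Lambda_{i+1}\subseteq J$. On the event $\{\phi>s\}\in\F_s$, at most $0.1(k+1)\leq0.075t/T$ of the indices are not in $W_k$. Keep every second one of the rest. This gives at least $t/(20T)$ disjoint intervals $\Lambda_{i+1}$, each containing both an infected site of $\chi_s$ and a site $y$ as above.

Condition on the marks outside $(s,s')$. By Lemma \ref{p2p}, in each of these intervals the first site is joined to the second during $[s,s']$ with probability at least $\delta$, independently. All these connections fail with probability at most $(1-\delta)^{t/(20T)}\leq(1-\delta)^{w/T}$.
\end{proof}

\begin{prop}\label{cone}
Let $m_2<\infty$ and $c=v/16$. On $\{\phi=\infty\}$ there is an almost surely finite $U\geq t_0$ such that, at every time $t>U$, all sites of $[-ct,ct]$ are settled and there is no arrow from $(-\infty,-ct]$ to $[-ct/2,\infty)$. If $m_3<\infty$, then $\E(U;\phi=\infty)<\infty$.
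\end{prop}

\begin{proof}
Let $z=\E Z_1$ and choose $h\in(0,1/20]$ with $12hz<c$. For $n\geq1$ put $t_n=(1+h)^n$ and $J_{n,i}=[-ict_n,ict_n]$. Call $n$ bad if one of the following occurs:
\begin{enumerate}
\item a chain enters $J_{n,3}$ from outside $J_{n,4}$ during $[t_n-ht_n,t_n]$;
\item for some $x\in J_{n,3}$, the event of Lemma \ref{settle} occurs with $t=t_n$ and $w=ht_n$;
\item a chain enters $J_{n,2}$ from outside $J_{n,3}$ during $[t_n,t_{n+1}]$;
\item an arrow leads from $(-\infty,-ct_n]$ to $[-ct_{n+1}/2,\infty)$ during $[t_n,t_{n+1}]$.
\end{enumerate}
Suppose that $\phi=\infty$ and $n$ is not bad. Since 1 and 2 fail, all of $J_{n,3}$ is settled at time $t_n$. Since 3 and 4 fail, both assertions hold for $t\in[t_n,t_{n+1}]$. We may therefore take for $U$ the maximum of $t_0$, $t_1$ and the $t_{n+1}$ with $n$ bad.

By \eqref{chain} and Lemma \ref{settle}, for large $n$,
\[
\pr(n\mbox{ is bad})\leq5\,\pr(Z_{ht_n}\geq ct_n/3)+Ct_ne^{-\gamma ht_n}.
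\]
For each integer $m\in[ht_n,2ht_n]$, the probability on the right is at most $\pr(Z_m>2zm)$. Average over these $m$, noting that each $m$ is used for boundedly many $n$. For $i=1,2$ this gives
\[
\sum_nt_n^{i-1}\,\pr(n\mbox{ is bad})\leq C+C\sum_mm^{i-2}\,\pr(Z_m>2zm).
\]
By the theorem of Baum and Katz \cite{BK}, the last series converges when $\E Z_1^i<\infty$. Both claims now follow from \eqref{Zmom}.
\end{proof}

Let $\C$ be the set of configurations $\eta$ with $\eta(0)=1$ and $\eta(x)=-1$ for all $x>0$. Let $D$ be the first time at which the processes $\zeta^\eta_t$, $\eta\in\C$, either do not all agree on $[0,\infty)$ or have no infected site there. When $m_2<\infty$, only finitely many negative coordinates of $\eta$ influence a half line $[-n,\infty)$ in bounded time. So quantifying over $\C$ raises no question of measurability, and $D$ is a stopping time.

\begin{prop}\label{D}
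If $m_2<\infty$, then $\pr(D=\infty)>0$. If $m_3<\infty$, then also $\E(D;D<\infty)<\infty$.
\end{prop}

\begin{proof}
Let $(y,s)$, $y\geq0$, be a spreading point that is infected in every $\zeta^\eta$, $\eta\in\C$. Let $U$ refer to the construction seen from $(y,s)$, and let $u\geq U\vee(2y/c)$. By Proposition \ref{cone}, every arrow after time $s+u$ from a negative site into $[0,\infty)$ starts at a site where all the processes agree. By Proposition \ref{grow}(b), they all have an infected site in $[0,\infty)$ after that time. Hence
\begin{equation}\label{persist}
D>s+u\quad\mbox{implies}\quad D=\infty .
\end{equation}

For the first claim, fix a large integer $y\geq C_1$, and then $u\geq2y/c$ with $\pr(\phi=\infty,U\leq u)\geq b/2$. Fix a large $n$ with $\pr(Z_u\geq n)\leq b/4$. With positive probability the following three things happen during $[0,1]$. No arrow leads from a negative site to a nonnegative one. There is no recovery mark in $[-n,y]$. Double arrows carry the infection from the origin along spanning trees of $[-n,0]$ and $[0,y]$. Then $D>1$, all the processes agree on $[-n,\infty)$ at time $1$, and $y$ is infected. Independently, with probability at least $b/4$, the point $(y,1)$ is a spreading point with $U\leq u$, and no chain leads from $(-\infty,-n)$ to $[0,\infty)$ during $[1,1+u]$. Since $y\geq C_1$, we then have $D>1+u$, and \eqref{persist} applies.

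For the second claim, take $(Y,S)$ from the restart argument, and define $Z_t$ from $x_t=\sup_{s\leq t}r_s$. If $D>S$, then $Y=r_S\in[0,Z_S]$ is infected in all the processes. By \eqref{persist}, $D\leq S+U+2Z_S/c$ on $\{D<\infty\}$. Here $S$ and $U$ are integrable, and by \eqref{Zmom} and \eqref{restart},
\[
\E Z_S\leq\sum_{n\geq0}(\E Z_{n+1}^2)^{1/2}\,\pr(S\geq n)^{1/2}<\infty .\qedhere
\]
\end{proof}

\section{Break points}\label{Sbp}

In this section $m_2<\infty$. For $\eta\in\C$ let $x_t=\sup_{s\leq t}r^\eta_s$. Put $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the jump times of $x_t$. We call $(x_{\tau_n},\tau_n)$ the $n$th \textit{record}. The configuration seen from a record belongs to $\C$.

\begin{definition}
Let $G$ be the event that the trajectory $(r^\eta_t)_{t\geq0}$ is the same for all $\eta\in\C$. A record is a \textit{break point} if $G$ occurs in the construction seen from it. A \textit{slab} is the construction seen from a break point, up to and including the time of the next one.
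\end{definition}

Since $\{D=\infty\}\subseteq G$, we have $q:=\pr(G)>0$. Put $\Q=\pr(\,\cdot\mid G)$. By \eqref{V}, $\zeta^{\bar\eta}$ has infinitely many records; in particular $\zeta^O$ survives on $G$. Under $\Q$, let $(X,\Psi)$ be the first break point after time $0$, let $N$ be its index as a record, and let $\Delta=\sup_{t\leq\Psi}|r_t|$. The aim of the section is the following theorem.

\begin{thm}\label{bp}
The variables $X$, $\Psi$ and $\Delta$ are integrable under $\Q$. If $m_3<\infty$, they are square integrable. If $m_3=\infty$, then $\EQ(X-\alpha\Psi)^2=\infty$, where $\alpha=\EQ X/\EQ\Psi$.
\end{thm}

We need two lemmas. The first uses only that $q>0$ and that $\zeta^{\bar\eta}$ almost surely has infinitely many records.

\begin{lem}\label{renew}
(a) Let $\eta\in\C$. Almost surely, if $\zeta^\eta$ has infinitely many records, then it has infinitely many break points. Given that it has a break point, the construction seen from the first one has law $\Q$. Under $\Q$ the slabs are i.i.d.

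(b) Let $n_0\geq0$ be the index of the first record of $\zeta^{\bar\eta}$ that is a break point. Then $\pr(n_0=n)=q\,\Q(N>n)$. In particular $\EQ N=1/q$.
\end{lem}

\begin{proof}
Let $G_n$ be the event that the $n$th record is a break point. On $\{\tau_n<\infty\}$ we have $\pr(G_n\mid\F_{\tau_n})=q$, so L\'evy's zero-one law gives the first assertion. For $m<n$, let $G_{m,n}\in\F_{\tau_n}$ be the event that all processes started from the $m$th record, with configurations in $\C$ as seen from it, have the same rightmost infected site up to time $\tau_n$. On $G_{m,n}$ they all have a record at $(x_{\tau_n},\tau_n)$. Therefore
\[
G_m\cap G_n=G_{m,n}\cap G_n .
\]
It follows that any specification of the break points among the records $0,\dots,n$ that includes the $n$th is the intersection of $G_n$ with an event in $\F_{\tau_n}$. The strong Markov property at $\tau_n$ now gives the rest of (a).

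For (b), decompose according to the last break point among the records $0,\dots,n$:
\[
\pr(n_0\leq n)=\sum_{m=0}^n q\,\Q(N>n-m)=q\sum_{j=0}^n\Q(N>j).\qedhere
\]
\end{proof}

The second lemma is a converse central limit theorem of the kind proved by Glynn and Whitt \cite{GW}. We include a short proof.

\begin{lem}\label{tight}
Suppose $\EQ\Psi<\infty$. Let $A_t$, with $A_0=0$, be a locally bounded process whose increments during each slab are a fixed function of that slab. If the family $A_t/\sqrt t$, $t\geq1$, is tight under $\Q$, then $\EQ A_\Psi^2<\infty$.
\end{lem}

\begin{proof}
Let $A'_t$ be the value of $A$ at the last break point up to time $t$. The expected number of break points in a time interval of length $u$ is at most $C(u+1)$. Hence
\[
\Q(|A_t-A'_t|>K)\leq C\,\EQ\Big(\Psi+1;\ \sup_{u\leq\Psi}|A_u|>K\Big),
\]
and $A'_t/\sqrt t$ is tight as well. Let $e_s$ be an independent exponential time of rate $s$. Then $\sqrt s\,A'_{e_s}$ is tight as $s\to0$. So there is $u>0$ such that, for all small $s$,
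\[
\frac12\leq\big|\EQ\exp(iu\sqrt s\,A'_{e_s})\big|=\frac{1-\EQ e^{-s\Psi}}{\big|1-\EQ\exp(iu\sqrt s\,A_\Psi-s\Psi)\big|}.
\]
The equality comes from summing over the number of completed slabs. Bounding the denominator below by its real part gives
\[
\EQ\big[e^{-s\Psi}\big(1-\cos(u\sqrt s\,A_\Psi)\big)\big]\leq2s\,\EQ\Psi .
\]
Divide by $s$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bp}]
\textit{First moments.} Let $Z^K_t$ be the sum of the jumps of $Z_t$ that exceed $K$. Choose $K$ with $z_K:=\E Z^K_1\leq a/2$. Let $N_t$ be the number of records during $(0,t]$. By \eqref{V}, on $G$,
\begin{equation}\label{sandwich}
at-V\leq r_t\leq x_t\leq KN_t+Z^K_t .
\end{equation}
Since $Z^K_t/t\to z_K$, we get $\liminf N_t/t\geq a/(2K)$. Evaluate this along the break points. Since $\EQ N<\infty$, the strong law gives $\EQ\Psi<\infty$. In the same way $\limsup x_t/t\leq\E Z_1$ gives $\EQ X<\infty$. Finally $\Delta\leq X+V$.

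\textit{Second moments.} Let $m_3<\infty$. We first show that $\E n_0<\infty$. At the record $0$ of $\zeta^{\bar\eta}$, test whether $D=\infty$. If the test fails, repeat it from the first record after the failure, and so on. The number of tests is geometric, and a successful test begins at a break point. A failed test advances the index of the record by at most $1+\Pi_D$, where $\Pi_t$ counts the jumps of $Z$ since the test began. This is a Poisson process, of rate $\nu$ say. Whatever the configuration at the start of the test, Proposition \ref{D} gives
\[
\E(\Pi_D;D<\infty)\leq2\nu\,\E(D;D<\infty)+\E\sup_t(\Pi_t-2\nu t)\leq C.
\]
Thus $\E n_0<\infty$, and Lemma \ref{renew}(b) yields $\EQ N^2<\infty$.

Let $A_t=Z^K_t-z_Kt$. By \eqref{Zmom}, $A_t/\sqrt t$ is tight under $\pr$, and hence under $\Q$. Lemma \ref{tight} gives $\EQ A_\Psi^2<\infty$. By \eqref{sandwich},
\[
\tfrac a2\,\Psi\leq V+KN+A_\Psi,\qquad X\leq KN+A_\Psi+z_K\Psi .
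\]
So $\Psi$, $X$ and $\Delta$ are square integrable.

\textit{Infinite variance.} Let $m_3=\infty$ and $\epsilon=1/(4\alpha)$. Consider $\zeta^O$. Let $F_k$ be the event that at some time $s\leq\epsilon k$, with $D\geq s$ and $x_{s-}\leq k/2$, there is a $\lambda$-arrow from an infected site $y\geq0$ to a site $y+j$ with $j\geq k$, and that $(y+j,s)$ is a break point. There can be at most one such arrow, so
\[
\pr(F_k)=q\lambda\,\bar p(k)\int_0^{\epsilon k}\E\big(|I_s\cap[0,\infty)|;\ D>s,\ x_s\leq k/2\big)\,ds .
\]
On $\{D=\infty\}$, the first moments give $x_t/t\to\alpha$, so $x_{\epsilon k}\leq k/2$ for large $k$. On the same event $Y\geq0$, so $|I_s\cap[0,\infty)|\geq a(s-S)$ for $s\geq S+t_0$. Hence $\pr(F_k)\geq\gamma k^2\bar p(k)$ for large $k$.

On $F_k$, all the $r^\eta$, $\eta\in\C$, agree before time $s$ and then jump to the same break point. So $G$ occurs, and the slab that ends at time $s$ has displacement at least $k/2$ and duration at most $\epsilon k$. Under $\Q$, the expected number of slabs that begin before time $\epsilon k$ is at most $Ck$. Therefore
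\[
\gamma k^2\bar p(k)\leq\pr(F_k)\leq Ck\,\Q(X-\alpha\Psi\geq k/4).
\]
Since $\sum_kk^2\bar p(k)=\infty$, summing over $k$ gives $\EQ(X-\alpha\Psi)^2=\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Smain}

By Proposition \ref{grow}, $\beta\geq b>0$ and $\theta\geq b$. By the restart argument, $r_t\to\infty$ on survival. We first prove (i)--(iii) for $m_2<\infty$, with $\alpha=\EQ X/\EQ\Psi\in(0,\infty)$.

\begin{proof}[Proof of (i) and (ii) for $m_2<\infty$]
By Lemma \ref{renew}, survival coincides almost surely with the existence of a break point. Given this event, the slabs provide i.i.d.\ copies $(X_n,\Psi_n,\Delta_n)$ of $(X,\Psi,\Delta)$. Up to an error bounded by a fixed finite random variable, $r_t-\alpha t$ is the sum of $X_n-\alpha\Psi_n$ over the completed slabs, plus a term bounded by $\Delta_n+\alpha\Psi_n$ for the current slab. The number of completed slabs is asymptotic to $t/\EQ\Psi$. By Theorem \ref{bp}, $\max_{j\leq n}(\Delta_j+\alpha\Psi_j)$ is almost surely $o(n)$, and is $o(\sqrt n)$ if $m_3<\infty$.

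The strong law now gives (i), and the same limit for $r^{\bar\eta}_t/t$. If $m_3<\infty$, Donsker's theorem and a random change of time give the first half of (ii), with
\[
\sigma^2=\EQ(X-\alpha\Psi)^2/\EQ\Psi .
\]
Here $\sigma^2>0$, because $X$ is an integer, $\Psi$ is the time of an arrow, and almost surely no arrow occurs at a time in $\alpha^{-1}\Z$.

If $(r_t-\alpha t)/\sqrt t$ is tight conditional on survival, then it is tight under $\Q$. Lemma \ref{tight} gives $\EQ(X-\alpha\Psi)^2<\infty$, so $m_3<\infty$ by Theorem \ref{bp}.
\end{proof}

\begin{proof}[Proof of (iii) for $m_2<\infty$]
The constructions seen from successive break points form a stationary ergodic sequence. In each of them carry out the restart argument, and let $U$ refer to the resulting point $(Y,S)$. On $G$, this point is infected in every $\zeta^\eta$, $\eta\in\C$. For large $K$, the break points with $|Y|+S+U\leq K$ have positive density. So on survival there are spreading points $(y_i,s_i)$, infected in $\zeta^O$ and with $U\leq K$, such that $s_i\to\infty$, $s_{i+1}/s_i\to1$ and $y_i/s_i\to\alpha$.

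Fix $\epsilon\in(0,1/2)$. For large $t$, each $x\in[0,(1-2\epsilon)\alpha t]$ is within $c\epsilon t$ of some $y_i$ with $s_i\leq(1-\epsilon)t$. By Proposition \ref{cone}, $x$ has the same state at time $t$ in $\zeta^O$ as in the process started at time $s_i$ with all sites infected. The latter is a contact process. Using symmetry, for large $t$ and $|x|\leq(1-2\epsilon)\alpha t$,
\begin{equation}\label{dualsand}
\mbox{the dual from $(x,t)$ lives for time $t$}\ \Longrightarrow\ x\in I_t\ \Longrightarrow\ \mbox{it lives for time $\epsilon t$}.
\end{equation}

Let $E^0_{x,t}$ be the event that the dual from $(x,t)$ dies by dual time $t^{1/4}$ without leaving $[x-\sqrt t,x+\sqrt t]$. Let $E^1_{x,t}$ be the event that some dual path of duration $t^{1/4}$ stays in this interval. By \eqref{chain}, $\pr(E^0_{x,t})\to1-\theta$ and $\pr(E^1_{x,t})\to\theta$. These events are independent for sites more than $2\sqrt t$ apart. Apply Hoeffding's inequality to each residue class modulo $\lfloor2\sqrt t\rfloor+1$, and then the Borel--Cantelli lemma. For every $h>0$, the frequencies of $E^0_{x,t}$ and $E^1_{x,t}$ among $|x|\leq(1-2\epsilon)\alpha t$ then converge almost surely to $1-\theta$ and $\theta$ along $t\in h\mathbb N$.

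By \eqref{restart}, the probability that $E^1_{x,t}$ occurs and the dual dies by dual time $t$ is at most $C\exp(-\gamma t^{1/4})$. So by \eqref{dualsand}, for large $t\in h\mathbb N$ and these $x$, the event $E^1_{x,t}$ implies $x\in I_t$, while $E^0_{x,t}$ implies $x\notin I_t$. By (i) and symmetry, $I_t\subseteq[-(1+\epsilon)\alpha t,(1+\epsilon)\alpha t]$ eventually. Letting $\epsilon\to0$ gives $|I_t|/t\to2\alpha\theta$ along $h\mathbb N$. During $[t,t+h]$, the change in $|I_t|$ is eventually at most the number of recovery marks at, and arrows into, $[-2\alpha t,2\alpha t]$. By large deviations for Poisson variables this number is eventually at most $Cht$, with $C$ independent of $h$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of (i) and (iii) for $m_2=\infty$]
Let $M\geq3L$ be large. The reduced process that uses only the arrows of length at most $M$ is the three state process with kernel $p_M$ and parameters $(\lambda\wedge\mu,\mu)$. The results above apply to it, with a speed $\alpha_M$ and a density at least $b$. On survival, $\zeta^O$ dominates the copy of this process started from $(Y,S)$, and that copy survives. So $\liminf r_t/t\geq\alpha_M$ and $\liminf|I_t|/t\geq2b\alpha_M$. It suffices to show that $\bar\alpha=\sup_M\alpha_M$ is infinite.

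Suppose that $\bar\alpha<\infty$. Fix $M$ and start this reduced process from $\bar\eta$. Call an arrow long if its length is at least $3L$; spreading points do not depend on long arrows. Let $H_t$ be the largest $y$ such that $(y,s)$ is an infected spreading point, where $s=0$ or $s\leq t$ is the time of a long arrow into $y$. Then $H_t$ is nondecreasing, $H_0=y_*$ is integrable, and $H_t\leq x_t\leq Z_t$. As $Z_t/t$, $t\geq1$, is uniformly integrable,
\begin{equation}\label{H}
\limsup_{s\to\infty}\E(H_s-H_0)/s\leq\bar\alpha .
\end{equation}
For an integer $j$ put $u=j/(8\bar\alpha)$ and $n=\lceil au\rceil$. Let $y_1,\dots,y_n$ be the $n$ rightmost infected sites at time $t\geq u$. There is $j_0\geq3L$, independent of $M$, such that the following hold for $j\geq j_0$.
\begin{enumerate}
\item All the $y_i$ are at least $H_{t-u}$, by Proposition \ref{grow}(b).
\item With probability at least $3/4$, at least $bn/2$ of the points $(y_i+j,t)$ are spreading points. Indeed, the indicators of spreading points at time $t$ are independent of $\F_t$, and their covariances tend to $0$ with the distance. So Chebyshev's inequality applies.
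\item The average of $\pr(H_t-H_{t-u}>j/2)$ over $t\in[u,s]$ is at most $1/4+o(1)$ as $s\to\infty$. This follows from \eqref{H} and Markov's inequality, since $\int_u^s\E(H_t-H_{t-u})\,dt\leq u\,\E(H_s-H_0)$.
\end{enumerate}
Thus, with time-averaged probability at least $1/2-o(1)$, there are $bn/2$ pairs $(y_i,y_i+j)$ along which a double arrow at time $t$ would raise $H$ by at least $j/2$, provided $j\leq M$. Given all the other marks, the long arrows are Poisson processes to which $H$ is adapted. Computing the mean increase of $H$ from their rates, we obtain from \eqref{H} that
\[
\bar\alpha\geq\sum_{j=j_0}^M(\lambda\wedge\mu)p(j)\cdot\frac12\cdot\frac{abj}{16\bar\alpha}\cdot\frac j2 .
\]
As $M\to\infty$, this contradicts $m_2=\infty$.
\end{proof}

\begin{proof}[Proof of (iv)]
Fix $x$. In Lemma \ref{settle} let $t\to\infty$ and then $w\to\infty$. Since the dual visits finitely many sites in bounded time, $\pr(\phi=\infty,\ x\mbox{ is not settled at time }t)\to0$.

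Let $\xi^{(s)}_t$ be the contact process started at time $s$ with all sites infected, and let $F\subset\Z$ be finite. Applying the last conclusion from $(Y,S)$ gives $\pr(\rho=\infty,\ I_t\cap F\neq\xi^{(S)}_t\cap F)\to0$. When $S\leq t/2$ we have $\xi^{(0)}_t\subseteq\xi^{(S)}_t\subseteq\xi^{(t/2)}_t$, and both outer sets converge in law to $\bar\nu_\mu$. So we may replace $\xi^{(S)}_t$ by $\xi^{(t/2)}_t$. The latter is independent of $\{\rho>t/2\}$, and $\pr(t/2<\rho<\infty)\to0$. This proves (iv).
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{Scrit}

The process dies out if $\mu<\mu_c$, by \cite[Theorem 3]{DS}. If $\lambda\leq\mu=\mu_c$, it is contained in the critical contact process, which dies out \cite{BG}. In view of Theorem \ref{main} we may assume $\mu=\mu_c<\lambda$. Then $\theta=0$, and every $\mu$-arrow is double. We also use that $R_t=\sup\xi_t^{(-\infty,0]}$ satisfies $R_t/t\to0$ almost surely \cite[Chapter VI]{L}. Records, $G$ and $q$ are defined as in Section \ref{Sbp}.

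\begin{proof}[Proof of (i)]
Let $\C_0$ be the compact set of $\eta\in\C$ with no fresh site to the left of the origin. For $u>0$ and $\eta\in\C$, let $f_n(u,\eta)$ be the probability that the records of $\zeta^\eta$ satisfy $\tau_j\leq j/u$ for all $j\leq n$. It decreases in $n$, and by \eqref{chain} it is continuous in $\eta$.

\textit{Case 1: $f_n(u,\eta)\to0$ for all $u>0$ and $\eta\in\C_0$.} Fix $u$. By Dini's theorem and uniform continuity, there are $n$ and $k_0$ such that $f_n(u,\eta)\leq1/2$ for all $\eta\in\C$ with no fresh site in $[-k_0,0]$. Call the $k$th record of $\zeta^O$ fast if $\tau_{k+j}-\tau_k\leq j/u$ for all $j\leq n$. For $k\geq k_0$, this event has probability at most $1/2$ given $\F_{\tau_k}$, and it belongs to $\F_{\tau_{k+n}}$. The strong law for martingales, along each residue class modulo $n$, shows that the fast records have upper density at most $1/2$.

Suppose that there are infinitely many records, and move along them as follows. From a fast record go to the next one. From any other record advance by some $j\leq n$ records that take time more than $j/u$. This gives $\tau_k\geq(k/2-o(k))/u$. So $\limsup x_t/t\leq2u$, which is also true if there are finitely many records. Since $u$ is arbitrary, $x_t/t\to0$. By symmetry, (i) holds with $\alpha=0$.

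\textit{Case 2: for some $u>0$ and $\eta\in\C_0$, with positive probability $x_t\geq\lfloor ut\rfloor$ for all $t$.} We check the two hypotheses of Lemma \ref{renew}.

Since $R_t/t\to0$, for large $K$ it has positive probability that, in addition, $\xi_t^{(-\infty,-K)}$ stays strictly to the left of $\lfloor ut\rfloor$ for all $t$. Obtain $\eta'$ from $\eta$ by putting all sites of $(-\infty,-K)$ in state $0$. As long as $\zeta^\eta$ and $\zeta^{\eta'}$ have the same records, they differ only on $\xi_t^{(-\infty,-K)}$. A new record can be created only from the site $x_t$. So on this event the two processes always have the same records, and $\zeta^{\eta'}$ survives.

Let $\eta^\circ\in\C_0$ have all negative sites in state $0$. A translate of $\eta'$ can be reached from $\eta^\circ$, so $\zeta^{\eta^\circ}$ survives with positive probability. While it is alive, every process started in $\C$ agrees with it from its leftmost infected site onwards. Indeed, that site moves left only along a $\mu$-arrow, which is double, and all other transitions clearly preserve the agreement; compare \cite[Lemma 2.3]{T} and \cite{FZ}. Hence $q>0$.

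Next suppose that $\pr(\sup_tR_t\leq n)>0$ for some $n$. With positive probability, during $[0,1]$ every site of $[-n,0]$ has a recovery mark and no arrow enters $[-n,1]$, and no $\mu$-path from $(-\infty,-n)\times\{1\}$ ever reaches $0$. So from every configuration in $\C_0$ the probability of no further record is bounded below. Processes started in $\C_0$ then have finitely many records almost surely, contrary to the assumption of Case 2. Thus $\sup_tR_t=\infty$ almost surely. Now $r^{\bar\eta}_t\geq R_t$. Also $r_t\geq R_t$ while $\zeta^O$ is alive, because every transition preserves the inclusion $\xi_t^{(-\infty,0]}\cap[\inf I_t,\infty)\subseteq I_t$. So $\zeta^{\bar\eta}$ has infinitely many records, and so has $\zeta^O$ on survival.

Lemma \ref{renew} therefore applies. Here $X=N$, so $\EQ X=1/q$. On survival, $x_t/t\to\alpha:=1/(q\,\EQ\Psi)$, where $\alpha=0$ if $\EQ\Psi=\infty$. If $\alpha=0$, then (i) follows by symmetry. If $\alpha>0$, the next break point after time $t$ occurs within time $o(t)$, and $r$ has returned to its maximum by then. The upward steps of $r$ have size one and occur at times of a Poisson process of rate $\lambda$. Hence $x_t-r_t=o(t)$, and (i) follows.
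\end{proof}

\begin{proof}[Proof of (iii) and (iv)]
We must show that $|I_t|/t\to0$ and that $\pr(x\in I_t)\to0$ for each $x$. On survival, the sites that are not fresh at time $t$ form an interval with endpoints $\pm\alpha t+o(t)$. This gives the first claim if $\alpha=0$. If $\alpha>0$, then for all but $o(t)$ sites $x$ of this interval, $[x-\sqrt t,x+\sqrt t]$ has no fresh site at time $t-t^{1/4}$. For these $x$, the event $E^0_{x,t}$ of Section \ref{Smain} implies $x\notin I_t$. Its probability tends to $1-\theta=1$, so the counting argument given there yields $|I_t|/t\to0$.

For the second claim, choose $w$ and a finite interval $J$ such that the dual from $(x,t)$ dies by dual time $w$ without leaving $J$, with probability at least $1-\epsilon$. On this event, $x\in I_t$ requires a first infection in $J$ during $[t-w,t]$. Each site has at most one first infection, so the probability of this tends to $0$ as $t\to\infty$.
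\end{proof}

\end{document}
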